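\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}

\begin{document}

\title{Shake genus and slice genus via Donaldson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piccirillo proved that knots with diffeomorphic $0$-traces can have different slice genera, so that the $0$-shake genus of a knot can be smaller than its slice genus. Her proof depends on a machine computation of Khovanov homology. We give a short proof, checkable by hand, which uses only classical topology and Donaldson's diagonalization theorem. For every $g\ge 1$ it gives a knot of slice genus $g$ sharing its $0$-trace with a knot of larger slice genus.
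\end{abstract}

\maketitle

\section{Introduction}

Attaching a $0$-framed 2-handle to $B^4$ along a knot $K$ produces a 4-manifold $X_0(K)$, the $0$-trace of $K$. The least genus of a closed surface generating $H_2(X_0(K))$ is the $0$-shake genus $g_{sh}^0(K)$. Any surface in $B^4$ bounded by $K$ closes up with the core of the handle, so $g_{sh}^0(K)$ is at most the slice genus $g_4(K)$. Problem 1.41 of \cite{Kir97} asks whether the two always agree. Since $g_{sh}^0$ depends only on the trace, one gets a negative answer from two knots with the same trace and different slice genera.

For nonzero framings such pairs go back to Akbulut \cite{Akb77} and Lickorish \cite{Lic79}. Framing zero is harder, because $X_0(K)$ determines the signatures of $K$ and whether $K$ is slice. Miller and Piccirillo \cite{MP18} showed that it does not determine the concordance class, and Piccirillo \cite{Pic19} then found infinitely many pairs with the same $0$-trace and slice genera $1$ and $2$. Her lower bound comes from Rasmussen's invariant, read off from a computer calculation of the Khovanov homology of a diagram with about 40 crossings. We know of no other proof of her theorem. Here we obtain it, in the following slightly stronger form, with no knot homology theory and no computer.

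\begin{thm}\label{thm:main}
For every $g\ge1$ there are knots $K$ and $K'$ with $X_0(K)\cong X_0(K')$ and $g_4(K)=g<g_4(K')$. In particular, infinitely many pairs of knots have diffeomorphic $0$-traces and different slice genera.
\end{thm}

Each $K'$ has $g_{sh}^0(K')=g_{sh}^0(K)\le g$, and the numbers $g_4(K')$ are unbounded. Hence

\begin{cor}
The inequality $g_{sh}^0\le g_4$ is strict for infinitely many knots.
\end{cor}

Let $J$ be a sum of $g$ right-handed trefoils. We take $K'=P(J)\#-P(U)$ for one explicit pattern $P$; a handle cancellation shows that $K'$ shares its trace with a knot concordant to $J$. If $K'$ had slice genus $g$, its double branched cover would bound a negative definite 4-manifold. But $P$ is a single band move away from the $(3,1)$-cabling pattern, and for cables of the trefoil the branched cover is built from powers of one monodromy. This lets us complete the 4-manifold to a closed definite one containing the $E_6$ lattice, contradicting Donaldson's theorem.

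Several of the ingredients are borrowed. Dualizable patterns come from \cite{Bra80,Lic79,GM95}. Proposition \ref{prop:traces} is essentially in \cite{MP18}, and the proof we include is the cancellation argument of \cite{Pic19} with a local knot added, as in \cite{DKLT26,KM26}. The closest earlier use of double branched covers is also in \cite{MP18}, where their correction terms obstruct concordance. Our pattern is of the same three-strand kind as the example of Brakes studied there, and may be a twist of it or of its mirror. Applying Donaldson's theorem to branched covers is a standard method, both for satellites \cite{CG88} and for slice genus bounds \cite{LM19}, and the 4-ball in Proposition \ref{prop:cable} is a construction in the style of Gordon \cite{Gor75}. What we add is the band move to a cable and the resulting definite manifold.

We work in the smooth oriented category. We write $U$ for the unknot, $T$ for the right-handed trefoil, and $-K$ for the reversed mirror of $K$. The signature is normalized by $\sigma(T)=-2$. For handle calculus we refer to \cite{GS99}.

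\section{A pattern giving knots with diffeomorphic traces}

A \emph{pattern} $P$ is a knot in $V=S^1\times D^2$, and $P(J)$ is the untwisted satellite with companion $J$. Regard $V$ as a subset of $S^1\times S^2=\partial(S^1\times B^3)$. We call $P$ \emph{dualizable} if some diffeomorphism of $S^1\times B^3$ carries it to a knot meeting $\{pt\}\times S^2$ transversely in one point. Such a pattern has winding number one. We will use the trace embedding lemma: a knot is slice if and only if its $0$-trace embeds in $S^4$ (see \cite{MP18} for a proof).

\begin{prop}\label{prop:traces}
If $P$ is dualizable, there is a slice knot $S$ such that
\[X_0\big(P(J)\#-P(U)\big)\cong X_0(S\#J)\qquad\text{for every knot }J.\]
\end{prop}

\begin{proof}
Tie $-P(U)$ into $P$ in a small ball. The resulting pattern $B$ is still dualizable. Draw $V$ in $S^3$ in the standard way, and let $R$ be a dotted circle along the core of the complementary solid torus. Let $G$ be a small meridian of $R$ with $J$ tied into it. Attach $0$-framed 2-handles along $B$ and $G$, and call the result $X$. Since $\operatorname{lk}(B,G)=0$, the intersection form on $H_2(X)\cong\bZ$ vanishes. So any description of $X$ as a knot trace has framing $0$.

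Sliding the strands of $B$ over $G$ and cancelling $G$ with $R$ gives the trace of $B(J)=P(J)\#-P(U)$. As $B$ is dualizable, we may instead cancel $B$ with $R$. This turns the meridian of $R$ into a knot $S$ which does not depend on $J$, and so turns $G$ into $S\#J$. This proves the diffeomorphism. For $J=U$ it says that $S$ has the same trace as the slice knot $P(U)\#-P(U)$, so $S$ is slice.
\end{proof}

We write tangles as words, read from bottom to top. The letter $\sigma_i$ is the positive half twist of strands $i$ and $i+1$. The letter $\cup_i$ creates two strands in positions $i,i+1$, and $\cap_i$ joins the strands in those positions. Put $h=\sigma_1\sigma_2$.

\begin{figure}[ht]
\begin{tikzpicture}[thick]
\begin{scope}
\foreach \x in {0,1.5,2} \draw (\x,0)--(\x,3.2);
\draw (.5,.7) arc[start angle=180,end angle=360,radius=.25];
\draw (.5,1.4) arc[start angle=180,end angle=0,radius=.25];
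\draw[fill=white] (-.15,.7) rectangle (.65,1.4); \node at (.25,1.05) {$\sigma_1^n$};
\draw[fill=white] (.85,.7) rectangle (2.15,1.4); \node at (1.5,1.05) {$h^{-4}$};
\draw[fill=white] (-.15,2.1) rectangle (2.15,2.8); \node at (1,2.45) {$h^{5}$};
\node at (1,-.45) {$P_n$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\foreach \x in {1,1.5,2} \draw (\x,0)--(\x,3.2);
\draw[dashed,rounded corners] (1,.35)--(.4,.35)--(.4,1.75)--(1,1.75);
\node at (.15,1.05) {$\zeta$};
\draw[fill=white] (.85,.7) rectangle (2.15,1.4); \node at (1.5,1.05) {$h^{-4}$};
\draw[fill=white] (.85,2.1) rectangle (2.15,2.8); \node at (1.5,2.45) {$h^{5}$};
\node at (1.5,-.45) {$Q$};
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \x in {0,1.6} \draw (\x,0)--(\x,3.2);
\draw (.5,.7) arc[start angle=180,end angle=360,radius=.3];
\draw (.5,1.4) arc[start angle=180,end angle=0,radius=.3];
\draw[fill=white] (-.15,.7) rectangle (.65,1.4); \node at (.25,1.05) {$-3$};
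\draw[fill=white] (.95,.7) rectangle (1.75,1.4); \node at (1.35,1.05) {$-3$};
\draw[fill=white] (-.15,2.1) rectangle (1.75,2.8); \node at (.8,2.45) {$3$};
\node at (.8,-.45) {$\kappa$};
\end{scope}
\end{tikzpicture}
\caption{Each tangle is closed up like a braid. On the right, the integers count half twists.}
\label{fig:main}
\end{figure}

\begin{ex}\label{ex:P}
For $n\in\bZ$ let $P_n\subset V$ be the closure of the three-strand tangle
\begin{equation}\label{eq:word}
\cup_2\;\sigma_1^{\,n}\,(\sigma_3\sigma_4)^{-4}\;\cap_2\;h^5
\end{equation}
shown in Figure \ref{fig:main}. From now on $P=P_3$, which has one component. We claim that $P$ is dualizable.

Put points $1,2$ in one hemisphere of $S^2$ and points $3,4,5$ in the other. A full rotation about the polar axis turns the two hemispheres in opposite senses, so it traces out the braid $\sigma_1^2(\sigma_3\sigma_4)^{-3}$. Rotations of the spheres $\{pt\}\times S^2$ extend over $S^1\times B^3$, so we may delete this factor from \eqref{eq:word}. What remains is
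\[
\cup_2\,\sigma_1\sigma_4^{-1}\sigma_3^{-1}\cap_2 h^5
\;=\;\sigma_2^{-1}\big(\cup_2\,\sigma_1\sigma_3^{-1}\cap_2\big)h^5
\;=\;\sigma_2^{-1}\cap_1\cup_1\,h^5,
\]
where the last step is a Reidemeister II move. Between $\cap_1$ and $\cup_1$ there is only one strand, which proves the claim.
\end{ex}

\section{Double branched cover calculations}

\subsection{Background and notation}
Let $\Sigma(L)$ denote the double cover of $S^3$ branched along $L$. We need two results.

\begin{thm}[\cite{KT76}]\label{thm:KT}
If a knot $K$ bounds a connected oriented surface of genus $g$ in $B^4$, then the double cover of $B^4$ branched along this surface has $b_2=2g$ and signature $\sigma(K)$.
\end{thm}

\begin{thm}[\cite{Don87}]\label{thm:Don}
If the intersection form of a closed smooth oriented 4-manifold is definite, then it is diagonalizable over $\bZ$.
\end{thm}

For rational homology spheres $Y$ and $Y'$, write $Y\to Y'$ if there is a negative definite cobordism from $Y$ to $Y'$. Such cobordisms can be composed. The rational intersection form of a 2-handle cobordism is the linking matrix of its framed attaching curves. If these curves are rationally null-homologous in a submanifold of $Y$, then the matrix depends only on that submanifold.

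A positive half twist in a disk lifts to a right-handed Dehn twist in the branched cover of the disk. Inserting this twist amounts to surgery on the twisting curve, with framing $-1$ relative to the surface. In particular, the cover of a disk with three branch points is a punctured torus $F$. The generators $\sigma_1,\sigma_2$ lift to twists $t_a,t_b$, and $h$ lifts to $\phi=t_at_b$. Recall that $\phi$ is the monodromy of $T$ and that $\phi^6$ is the twist about $\partial F$.

Let $C_q$ be the mapping torus of $\phi^q$. This is the exterior of the binding of the open book $(F,\phi^q)$, with meridian $\mu$ and longitude $\lambda=\partial F$. Let $Q_q\subset V$ be the closure of $h^q$, and put $Q=Q_1$. Then $C_q$ is the double cover of $V$ branched along $Q_q$; here $\lambda$ covers the meridian of $V$ and $\mu$ covers its longitude. Writing $N_J$ for the double cover of the exterior of $J$, we get
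\begin{equation}\label{eq:splice}
\Sigma(Q_q(J))=C_q\cup N_J,
\end{equation}
where the gluing exchanges meridians and longitudes. Note that $C_1$ is the exterior of $T$ and that $N_T=C_2$.

\subsection{A band move to the cable}

\begin{prop}\label{prop:band}
The manifold $\Sigma(P(U))$ bounds a homology ball, and $\Sigma(P(J))\to\Sigma(Q(J))$ for every knot $J$.
\end{prop}

\begin{proof}
Replacing $\sigma_1^n$ by $\cap_1\cup_1$ in \eqref{eq:word} gives the braid $h^{-4}h^5=h$. So $P_n$ is obtained from $Q$ by a band move along the arc $\zeta$ of Figure \ref{fig:main}. By the Montesinos trick \cite{Mon75}, $\Sigma(P_n(J))$ is an integral surgery on $\Sigma(Q(J))$ along the preimage $\kappa\subset C_1$ of $\zeta$. Since $Q(U)$ is unknotted, the case $J=U$ reads
\[\Sigma(P_n(U))=S^3_{r(n)}(\kappa)\]
for some integer $r(n)$. We determine $\kappa$ and $r(3)$.

\medskip\noindent\emph{The knot $\kappa$ is slice.}
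Let $x\in\bR/\bZ$ be the coordinate along $V$, and let $y\in\bR/\bZ$ be the angle in its meridian disks. Space the three strands evenly on a circle, so that $h$ is rotation by $1/3$ and $\zeta$ runs at angle $0$ outside this circle. Let $h^{-4}$ occupy $0\le x\le 1/2$ and let $h^5$ occupy the rest. Now rotate the disk at level $x$ by $3\min(x,1-x)$. This isotopy carries $Q$ to the line $x=3y$ on a torus. It carries $\zeta$ to the segment $x=y/3$, $0\le y\le 3/2$, on a slightly larger torus, with its ends joined radially to $Q$.

The outside of the first torus in $S^3$ is a solid torus with meridian disks $D_y$, in which $x$ is the angle. The knot $Q(U)$ meets $D_y$ in one boundary point, at angle $3y$. Measure angles in $D_y$ from this point. Then $\zeta$ meets $D_y$ in one interior point for $1/2<y<1$. For $0\le y\le1/2$ it meets $D_y$ in two interior points, at angles
\[-\tfrac83\,y\qquad\text{and}\qquad \tfrac13-\tfrac83\,y .\]
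At $y=0$ the first point faces $Q(U)$ and is joined to it. At $y=1/2$ the same is true of the second. Move the other point at each end to the far side: the second from $1/3$ to $1/2$ at $y=0$, and the first from $-4/3$ to $-3/2$ at $y=1/2$. The two strands then make exactly $-3$ half twists.

Enlarge the disks $D_y$ slightly, so that $Q(U)$ is a core of the solid torus they fill. The branched cover of $D_y$ contains two copies of the picture just described, on opposite sides of the branch point. Over $0\le y\le 1/2$ we therefore see two columns of $-3$ half twists, whose inner strands are joined at both ends. The direction from which we measured angles makes three full turns, so upstairs the two outer strands close up with $3$ half twists. Thus, up to mirroring, $\kappa$ is the $(-3,-3,3)$ pretzel knot of Figure \ref{fig:main}. This is the ribbon knot $9_{46}$.

\medskip\noindent\emph{The coefficient is $r(3)=+1$.}
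Inserting one more $\sigma_1$ is $-1$ surgery on a meridian of $\kappa$, so $r(n+1)=r(n)+1$, just as in the formula $\Sigma(T_{2,n})=S^3_n(U)$. It remains to see that $r(2)=0$, that is, that $P_2(U)$ has determinant zero. For this it is enough to give a nonconstant Fox coloring by integers. A half twist acts on colors by $(u,v)\mapsto(v,2v-u)$. So $h$ acts by $(u,v,w)\mapsto(v,w,u-2v+2w)$, a map of order $6$. Following \eqref{eq:word} with $n=2$, we find the coloring
\begin{align*}
(0,2,3)&\xrightarrow{\ \cup_2\ }(0,1,1,2,3)\xrightarrow{\ \sigma_1^2\ }(2,3,1,2,3)\\
&\xrightarrow{\ (\sigma_3\sigma_4)^{-4}\ }(2,3,3,3,2)\xrightarrow{\ \cap_2\ }(2,3,2)\xrightarrow{\ h^5\ }(0,2,3).
\end{align*}

\medskip
So $\Sigma(P(U))$ is $+1$ surgery on a slice knot, and hence bounds a homology ball \cite{Gor75}. The group $H_1(C_1)\cong\bZ$ is detected by the coordinate $x$, and $\kappa$ goes out along $\zeta$ and comes back. Thus $\kappa$ is null-homologous in $C_1$, and its surgery coefficient is $+1$ in $\Sigma(Q(J))$ for every $J$. The trace of this surgery is a positive definite cobordism from $\Sigma(Q(J))$ to $\Sigma(P(J))$. Reversing its orientation gives $\Sigma(P(J))\to\Sigma(Q(J))$.
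\end{proof}

\subsection{Capping off the cable}

\begin{prop}\label{prop:cable}
Let $J$ be the connected sum of $g\ge1$ copies of $T$. Then $-\Sigma(Q(J))$ bounds a negative definite 4-manifold whose intersection lattice contains the negative definite $E_6$ lattice.
\end{prop}

\begin{proof}
Put $M_q=\Sigma(Q_q(T))=C_q\cup C_2$. We construct cobordisms
\[\Sigma(Q(J))\to M_1\to M_4\to M_{10},\]
the second with form $E_6$, and a rational homology ball bounded by $M_{10}$. Their union is the required manifold.

\medskip\noindent\emph{$\Sigma(Q(J))\to M_1$.} For $g=1$ there is nothing to do. In general, $N_J$ is the exterior of a connected sum of $g$ copies of the binding of $(F,\phi^2)$. By the braid relation, $\phi^2$ is conjugate to $t_a^2\phi$. In $(F,\phi)=S^3$ the curve $a$ is an unknot with page framing $-1$. So $(F,t_a^2\phi)$ is $-3/2$ surgery on $a$, and in it a page-framed parallel copy $a'$ of $a$ has self-linking $-1+2/3<0$. Surgery on $a'$ with the page framing compresses the page to a disk and yields $S^3_{-1}(a)=S^3$. It therefore turns the binding into the unknot in $S^3$.

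Attach such a 2-handle in $g-1$ of the summands. This changes $N_J$ into $N_T$ in \eqref{eq:splice}. The attaching curves lie on pages of distinct summands, so they are rationally null-homologous in $N_J$ and their linking matrix is $-\frac13 I$.

\medskip\noindent\emph{$M_1\to M_4$.} Insert the six positive twists of $\phi^3$ by attaching 2-handles along curves in pages of $C_1$. These curves are null-homologous in $C_1$, so their linking matrix can be computed in $S^3=\Sigma(Q(U))$. There the handles build the double cover of $B^4$ branched along the pushed-in Seifert surface of the torus knot $T_{3,4}$. Its form is the negative definite $E_6$ lattice.

\medskip\noindent\emph{$M_4\to M_{10}$.} Insert the boundary twist $\phi^6$ by attaching a single 2-handle along a copy of $\partial F$. This curve bounds a page, so the cobordism has form $\langle-1\rangle$.

\medskip\noindent\emph{$M_{10}$ bounds a rational homology ball.} Let $m=\mu+\lambda$. The gluing in $M_{10}=C_{10}\cup C_2$ acts by $(m,\lambda)\mapsto(m,m-\lambda)$. Filling $C_q$ along $m$ is $+1$ surgery on the binding, which gives the open book $(F,\phi^{q-6})$. So with $m$ as meridian, $C_{10}$ and $C_2$ are the binding exteriors of the mirror image open books $(F,\phi^{4})$ and $(F,\phi^{-4})$. Hence there is an orientation reversing diffeomorphism from $C_{10}$ to $C_2$ acting by $(m,\lambda)\mapsto\pm(m,-\lambda)$. We may take the sign to be $+$, because a strong inversion of $T$ lifts to $C_2$.

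Comparing the two maps, we see that $M_{10}$ is obtained from the double $\partial(C_2\times I)$ by regluing its two halves with one Dehn twist about $m$. This is an integral surgery on $m$. So $M_{10}$ bounds the union of $C_2\times I$ and a 2-handle attached along $m$. This union is a rational homology ball, since $C_2$ is a rational homology circle whose rational first homology is generated by $m$.
\end{proof}

\subsection{The slice genus bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J$ be the connected sum of $g$ copies of $T$, and let $S$ be the slice knot given by Proposition \ref{prop:traces} for the pattern $P$ of Example \ref{ex:P}. Set
\[K=S\#J,\qquad K'=P(J)\#-P(U).\]
Then $X_0(K)\cong X_0(K')$. The knot $J$ has genus $g$ and signature $-2g$, and $K$ is concordant to it, so $g_4(K)=g$. Since $P$ has winding number one, $\sigma(P(J))=\sigma(P(U))+\sigma(J)$ \cite{Lit79}. Hence $\sigma(K')=-2g$ and $g_4(K')\ge g$.

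Suppose that $g_4(K')=g$. By Theorem \ref{thm:KT}, the manifold
\[\Sigma(K')=\Sigma(P(J))\#-\Sigma(P(U))\]
bounds a negative definite 4-manifold. Attach a 3-handle to separate the two summands. Cap off the second with the homology ball of Proposition \ref{prop:band}. Cap off the first with the cobordism of Proposition \ref{prop:band}, followed by the manifold of Proposition \ref{prop:cable}. The result is a closed negative definite 4-manifold whose lattice contains $E_6$. By Theorem \ref{thm:Don}, after a change of sign $E_6$ embeds in a standard lattice $\bZ^k$.

This is impossible, for the following familiar reason. Each vertex of the $E_6$ diagram maps to a vector $\pm e_i\pm e_j$. Each of the three neighbors of the trivalent vertex shares exactly one index with it, so two of them share the same index. These two are orthogonal, so they have the same support and are congruent mod $2$. But for any two of the three neighbors, some vertex of the diagram is adjacent to exactly one of them. This contradiction shows that $g_4(K')>g$.
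\end{proof}

\begin{rmk}
Satellite operations preserve concordance, so we may add any slice knot to $J$ without changing $g_4(K)$ or $g_4(K')$. Each value of $g$ is therefore realized by infinitely many pairs. The argument says nothing about Rasmussen's invariant, and so does not recover the further result of \cite{Pic19} that $s$ is not a $0$-trace invariant.
\end{rmk}

\end{document}
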